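\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{UT}{Uniqueness Theorem}
\newtheorem*{NT}{Non-uniqueness Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\C{\mathcal{C}}\def\F{\mathcal{F}}\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}\def\BB{\mathbf{B}}
\def\x{\times}\def\but{\setminus}\def\eps{\varepsilon}\def\phi{\varphi}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\coker}{coker}

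\begin{document}

\title[Axiomatic homology without homotopy and map excision]
{Axiomatic homology of metrizable spaces\\ without homotopy and map excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov's uniqueness theorem for the (co)homology of Polish spaces assumes the Eilenberg--Steenrod axioms,
map excision and controlled additivity. We show that exactness, ordinary excision, the dimension axiom and
controlled additivity alone characterize Steenrod--Sitnikov homology and \v Cech cohomology on all
finite-dimensional metrizable spaces. Together with vanishing in negative degrees, they characterize homology
on all completely metrizable spaces and cohomology on all metrizable spaces. For homology, map excision can
take the place of the vanishing condition. The homotopy axiom is never needed. Counterexamples show that in
infinite dimension neither the vanishing condition nor completeness can simply be omitted, and that Milnor's
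two additivity axioms cannot replace controlled additivity.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we remove two axioms from the characterization of Steenrod--Sitnikov homology and
\v Cech cohomology given by Melikhov \cite{Me1}, and extend it beyond Polish spaces.
Theorem 4.1 of \cite{Me1} states that an ordinary (co)homology theory on closed pairs of Polish spaces is
determined by its coefficients if it satisfies map excision and controlled additivity. The last axiom
prescribes the (co)homology of a pair $(M,X)$ when $M\but X$ is a disjoint union of pieces that become small
near $X$. It is recalled in \S\ref{ca}.

Call a (co)homology functor \emph{bounded below} if there is an $n_0$ such that it vanishes on all pairs
in all degrees $n<n_0$.

\begin{UT}
Let $\C$ be the class of metrizable, separable metrizable, completely metrizable, Polish, or compact metrizable
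spaces. Let $h$ be a (co)homology functor on closed pairs in $\C$ that satisfies the exactness, excision and
dimension axioms and controlled additivity. Let $H$ be Steenrod--Sitnikov homology (\v Cech cohomology) with
the same coefficient group $G$.

(a) The identity of $G$ extends to a natural equivalence $H\simeq h$ on finite-dimensional pairs.
It is enough that $h$ be defined on these pairs.

(b) In the case of homology, if the spaces in $\C$ are completely metrizable, the following are equivalent:
\begin{enumerate}
\item the identity of $G$ extends to a natural equivalence $H\simeq h$ on all pairs;
\item $h$ is bounded below;
\item $h$ satisfies map excision.
\end{enumerate}

(c) In the case of cohomology, {\rm(1)} and {\rm(2)} are equivalent for each $\C$. For compacta they are also
equivalent to {\rm(3)}.
\end{UT}

Thus the homotopy axiom is a consequence of the others in every case, and so is map excision in (a) and
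under (2). The implication (3)$\Rightarrow$(1) of (b) is the homological half of Melikhov's theorem with the
homotopy axiom and separability removed. For compacta, (b) and (c) show that the homotopy axiom is redundant
in Milnor's theorem \cite{Mi1}.

One would like the four axioms to suffice on all metrizable spaces with no further condition. They do not,
even if the homotopy axiom is put back.

\begin{NT}
There exist theories satisfying all the Eilenberg--Steenrod axioms and having the following properties.

(a) A controlled additive homology theory on metrizable spaces, and a controlled additive cohomology theory on
compacta, which have zero coefficients but are nonzero on a compact pair.

(b) A controlled additive homology theory on metrizable spaces which vanishes in negative degrees and on all
compacta, but is nonzero on a subset of the Hilbert cube.

(c) A homology theory on metrizable spaces which vanishes in negative degrees and satisfies both of Milnor's
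additivity axioms, but is not equivalent to Steenrod homology on zero-dimensional compacta.
\end{NT}

The main idea is that controlled additivity lets one add infinitely many small homology classes. A class
that can be cut into smaller and smaller pieces is then killed by an Eilenberg swindle along the tree of
pieces (\S\ref{tautness}). The Uniqueness Theorem is proved in \S\ref{uniqueness} and the Non-uniqueness
Theorem in \S\ref{addendum}. Earlier work is discussed in \S\ref{earlier}. We do not claim
(3)$\Rightarrow$(1) for the cohomology of non-compact spaces; see Remark \ref{gap}.

\section{Background}

\subsection{Pretheories}

From now on $\C$ is one of the five classes above, or consists of the finite-dimensional members of one
of them. So $\C$ is closed under passing to closed subspaces, multiplying by $I=[0,1]$, and collapsing
a compact subset to a point. Pairs are closed pairs in $\C$.

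A \emph{pretheory} is a $\Z$-graded functor $h$ on pairs, with natural connecting homomorphisms, that satisfies
the exactness and excision axioms of \cite{ES}. Excision has its ordinary form: if $U$ is open and
$\Cl U\subset\Int A$, then $(X\but U,A\but U)\to(X,A)$ induces an isomorphism.
\emph{Map excision} requires the same of every closed map $(X,A)\to(Y,B)$ that takes $X\but A$
homeomorphically onto $Y\but B$.

The exact sequence of a triple needs no homotopy axiom. Call closed sets $X_1,X_2$ \emph{excisive} if
$(X_1,X_{12})\to(X_1\cup X_2,X_2)$ induces an isomorphism, where $X_{12}=X_1\cap X_2$. This holds when
their interiors in $X_1\cup X_2$ cover that union. For excisive sets, comparison of the sequences of two
triples gives the natural Mayer--Vietoris sequences
\begin{gather}
\to h_n(X_{12},A)\to h_n(X_1,A)\oplus h_n(X_2,A)\to h_n(X_1\cup X_2,A)\to h_{n-1}(X_{12},A)\to\label{mv1}\\
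\to h_n(X,X_{12})\to h_n(X,X_1)\oplus h_n(X,X_2)\to h_n(X,X_1\cup X_2)\to h_{n-1}(X,X_{12})\to\label{mv2}
\end{gather}
for $A\subset X_{12}$ and $X\supset X_1\cup X_2$, and dually for cohomology.

To verify the homotopy axiom it suffices to show that $X\x I\to X$ induces an isomorphism for every single
space $X$, since the five-lemma then handles pairs. For this it suffices in turn that the two end inclusions
$X\to X\x I$ always induce the same map.

\subsection{Controlled additivity}\label{ca}

Let $(M,X)$ be a pair such that $M\but X$ is the topological disjoint union of nonempty spaces $C_\lambda$,
$\lambda\in\Lambda$. Assume that they are \emph{scattered towards} $X$: if $y_k,y'_k\in C_{\lambda_k}$ and
$y_k\to x\in X$, then $y'_k\to x$. Then each $C_\lambda$ is clopen in $M$. Choose points $c_\lambda\in C_\lambda$.
Let $\kappa$ (resp.\ $\bar\nu$) consist of the sets $S\subset\Lambda$ for which $\{c_\lambda\mid\lambda\in S\}$
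has compact closure (resp.\ is closed) in $M$. These ideals do not depend on the choice of points.

The \emph{coordinates} of a class in $h_n(M,X)$ are its images in
$h_n(M,M\but C_\lambda)\simeq h_n(C_\lambda)$. Those of a class in $h^n(M,X)$ are its restrictions to the
$C_\lambda$. \emph{Controlled additivity} \cite[\S3.1]{Me1} requires the coordinates to give an isomorphism
\[h_n(M,X)\simeq\bigcup_{S\in\kappa}\prod_{\lambda\in S}h_n(C_\lambda),\qquad\text{resp.}\qquad
h^n(M,X)\simeq\bigcup_{S\in\bar\nu}\prod_{\lambda\in S}h^n(C_\lambda).\]
For separable $M$ the set $\Lambda$ is countable, as in \cite{Me1}; in general we allow any $\Lambda$.
The verification of the axiom for $H$ in \cite[Proposition 3.2]{Me1} does not use countability.
Our uniqueness proofs need only two cases.
\begin{itemize}
\item[(A1)] If $X=\emptyset$, then $h_n(M)\simeq\bigoplus h_n(C_\lambda)$, resp.\ $h^n(M)\simeq\prod h^n(C_\lambda)$.
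\item[(A2)] If $X$ is compact, $\Lambda$ is countable, $\diam C_\lambda\to0$ and $d(C_\lambda,X)\to0$, then
$h_n(M,X)\simeq\prod h_n(C_\lambda)$, resp.\ $h^n(M,X)\simeq\bigoplus h^n(C_\lambda)$.
\end{itemize}
By the five-lemma both hold also for pairs $(M,\,X\cup\bigcup C'_\lambda)$ with $C'_\lambda$ closed in $C_\lambda$.

\subsection{Earlier uniqueness theorems}\label{earlier}

Milnor proved that an Eilenberg--Steenrod theory is determined by its coefficients on compact metrizable pairs
if it satisfies map excision and the cluster axiom \cite{Mi1}, and on polyhedral pairs if it satisfies (A1)
\cite{Mi2}. The cluster axiom is additivity for shrinking countable wedges. For compacta it follows from (A2)
and map excision. We use both theorems. Related results are due to Petkova for locally compact spaces
(see \cite{Pe} and \cite[\S2.2]{Me1}) and to Melikhov for coronated polyhedra \cite{Me2}. The homological
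results among these that go beyond polyhedra assume both homotopy and map excision.

For cohomology more was known. Bacon \cite{Ba} characterized \v Cech cohomology of paracompact spaces by the
Eilenberg--Steenrod axioms, (A1), vanishing in negative degrees and a local vanishing condition.
Lawson \cite{La} and Spanier \cite{Sp1} proved comparison theorems for continuous theories on a fixed space,
and the alternative ``finite-dimensional or bounded below'' comes from there. That continuity implies the
homotopy axiom goes back to Keesee \cite{Ke}. For recent versions, including a uniqueness theorem of Clausen,
see \cite{AMN} and \cite{Le}. Our positive results on cohomology combine these ideas with the observation that
(A2) implies Bacon's local condition.

Steenrod homology is not continuous, and these arguments do not dualize. The main new results here are the
homological ones and the counterexamples.

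\begin{remark}\label{gap}
We do not use \cite[Theorem 4.1]{Me1}. Its proof reaches infinite-dimensional spaces through a deformation
retraction of $M\x[0,\infty)$ onto a telescope of skeleta \cite[proof of Lemma 4.9]{Me1}. Such a retraction need
not exist. If $M$ is a null-sequence of spheres $S^1,S^2,\dots$ with limit point $X$, it would by compactness
deform $M$ into the union of $X$ and a skeleton of finite dimension. So we cannot borrow that step for
cohomology, and we make no assertion about (3)$\Rightarrow$(1) for the cohomology of infinite-dimensional
non-compact spaces.
\end{remark}

\section{Tautness}\label{tautness}

In this section $h$ is a controlled additive homology pretheory on $\C$. The dimension axiom is not assumed.
Maps induced by inclusions are usually omitted from the notation.

\subsection{Negligible towers}

For a tower of abelian groups $\dots\to G_1\to G_0$ define $t\colon\prod G_i\to\prod G_i$ by
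$(tz)_i=z_i-z_{i+1}$. Thus $\ker t=\lim G_i$ and $\coker t=\lim^1G_i$. Call the tower \emph{negligible} if
$t$ is bijective. Since products are exact, the kernel and cokernel of a level map between negligible towers
are negligible. A constant negligible tower is zero.

\begin{lemma}\label{transfer}
Let $f\colon(X,A)\to(Y,B)$ be a map. Let $A_i\supset A$ and $B_i\supset B$ be decreasing sequences of closed sets
with $f(A_i)\subset B_i$. Suppose that all the maps $h_n(X,A_i)\to h_n(Y,B_i)$ are isomorphisms and all the towers
$h_n(A_i,A)$, $h_n(B_i,B)$ are negligible. Then $f_*\colon h_*(X,A)\to h_*(Y,B)$ is an isomorphism.
\end{lemma}

\begin{proof}
Compare the sequences of the triples $(X,A_i,A)$ and $(Y,B_i,B)$, and write
$f_i\colon h_*(A_i,A)\to h_*(B_i,B)$. A diagram chase shows that $\coker f_i\to\coker f_*$ is injective and
$\ker f_i\to\ker f_*$ is surjective.

A class $y\in h_n(Y,B)$ gives a thread in $h_n(Y,B_i)\simeq h_n(X,A_i)$. Its boundary is a thread in
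$h_{n-1}(A_i,A)$, hence zero. So for each $i$ there is an $x_i\in h_n(X,A)$ such that $y-f_*x_i$ comes from
$h_n(B_i,B)$. Thus the constant tower $\coker f_*$ is isomorphic to the negligible tower $\coker f_i$, and
$f_*$ is onto in all degrees.

Suppose that $a\in\ker f_i$ vanishes in $h_n(X,A)$, say $a=\partial x$ with $x\in h_{n+1}(X,A_i)$. The image of $x$
in $h_{n+1}(Y,B_i)$ comes from $h_{n+1}(Y,B)$. Since $f_*$ is onto, $x$ comes from $h_{n+1}(X,A)$, and so $a=0$.
Hence $\ker f_*\simeq\ker f_i$ is constant and negligible, that is, zero.
\end{proof}

\subsection{Infinite sums}\label{sums}

Let $(X,A)$ be a pair and $K\subset A$ a compactum. Consider a countable family of pairs
$(C_\sigma,C'_\sigma)\subset(X,A)$ such that each $C'_\sigma$ meets $K$ and $\diam C_\sigma\to0$.
Fix distinct numbers $\eps_\sigma\in(0,1]$ tending to $0$, and put
\[M=K\x0\ \cup\ \bigcup C_\sigma\x\eps_\sigma,\qquad M'=K\x0\ \cup\ \bigcup C'_\sigma\x\eps_\sigma.\]
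These sets are closed in $X\x I$, and $h_n(M,M')\simeq\prod h_n(C_\sigma,C'_\sigma)$ by (A2). Given classes
$y_\sigma\in h_n(C_\sigma,C'_\sigma)$, define $\sum y_\sigma\in h_n(X,A)$ as the image of the class with coordinates
$y_\sigma$ under the projection $\pi\colon(M,M')\to(X,A)$. For fixed $K$ and $\eps_\sigma$, this sum is additive and
is natural under inclusions of the ambient pair and of the family.

\begin{lemma}\label{swindle}
Suppose that the indices $\sigma$ are the vertices of a tree with root $o$, that each vertex has finitely many
children, and that the pair of a child lies in the pair of its parent. Let $z_\sigma\in h_n(C_\sigma,C'_\sigma)$ and
$y_\sigma=z_\sigma-\sum_\tau z_\tau$, where $\tau$ runs over the children of $\sigma$. Then $\sum y_\sigma=z_o$ in $h_n(X,A)$.
\end{lemma}

\begin{proof}
Let $(M_+,M'_+)$ be $(M,M')$ with the piece of the root removed. Let $w\in h_n(M_+,M'_+)$ have coordinates
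$z_\sigma$, $\sigma\ne o$. Let $j\colon M_+\to M$ and $e\colon C_o\to M$ be the inclusions. Let $p\colon M_+\to M$ fix $K\x0$
and include each piece into the piece of its parent. It is continuous because the parent map is
finite-to-one. The class $e_*z_o+j_*w-p_*w$ has coordinates $y_\sigma$. Since $\pi j=\pi p$, its image under
$\pi_*$ is $z_o$.
\end{proof}

\subsection{Shrinking sequences}

A decreasing sequence $\BB=(B_i,A_i)_{i\ge0}$ of pairs of closed subsets of $X\in\C$ \emph{shrinks to} a compactum
$K$ if $K\subset\bigcap A_i$ and every neighborhood of $K$ contains $B_i\but A_i$ for large $i$. Write $h_n(\BB)$ for
the tower $h_n(B_i,A_i)$. Call $h$ \emph{taut} if all these towers are negligible.

\begin{theorem}\label{taut}
Let $\BB$ shrink to $K$. Then $h_n(\BB)$ is negligible for all $n$ in each of the following cases:
{\rm(i)} $\dim K<\infty$; {\rm(ii)} $h$ is bounded below; {\rm(iii)} $h$ satisfies map excision.
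\end{theorem}

\begin{proof}
If $K=\emptyset$, then $B_i=A_i$ for large $i$ and the assertion is clear.

\emph{Step 1: splitting a sequence.}
Let $D^1,D^2$ be closed sets whose interiors cover $X$. Choose closed sets $V^k\subset\Int D^k$ that cover $X$.
If $0\le\dim K<\infty$, choose them with $\dim(K\cap V^1\cap V^2)<\dim K$, using the separation theorem
\cite[1.5.13]{En}. Let $V^k_i\subset\Int D^k$ be decreasing closed neighborhoods of $V^k$ with intersection $V^k$. Put
\[\BB^k=\big((B_i\cap V_i^k)\cup(A_i\cap D^k),\ A_i\cap D^k\big),\qquad
\BB^{12}=\big((B_i\cap V^1_i\cap V^2_i)\cup A_i,\ A_i\big).\]
Then $\BB^k$ lies in $\BB$ and in $D^k$ and shrinks to $K\cap D^k$, while $\BB^{12}$ shrinks to $K\cap V^1\cap V^2$.

The interiors in $B_i$ of the two sets $X_k=(B_i\cap V_i^k)\cup A_i$ cover $B_i$. Since $V^k_i\subset\Int D^k$,
ordinary excision identifies $h_n(X_k,A_i)$ with the $i$th term of $h_n(\BB^k)$. The product over $i$ of the sequences
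\eqref{mv1} is therefore an exact sequence, commuting with $t$,
\[S_n\to P_n\to Q_n\xrightarrow{\partial}S_{n-1}\to P_{n-1}.\]
Here $S_n$, $P_n$, $Q_n$ are the products of the terms of $h_n(\BB^{12})$, $h_n(\BB^1)\oplus h_n(\BB^2)$, $h_n(\BB)$.
We need two observations.
\begin{itemize}
\item[($\alpha$)] If $t$ is injective on $S_{n-1}$ and surjective on $S_n$, then $\ker(t|P_n)\to\ker(t|Q_n)$ is onto.
\item[($\beta$)] If $t$ is surjective on $S_{n-1}$ and injective on $P_{n-1}$, then $\coker(t|P_n)\to\coker(t|Q_n)$ is onto.
\end{itemize}
For ($\alpha$), let $tq=0$. Then $\partial q=0$, so $q$ lifts to some $p\in P_n$. Now $tp$ is the image of some $ts$,
$s\in S_n$, and $p-s$ is the required lift. For ($\beta$), write $\partial q=ts$. Then $s$ vanishes in $P_{n-1}$, so
$s=\partial q'$, and $q-tq'$ lifts to $P_n$.

\emph{Step 2: the swindle.}
Let $\mathfrak B$ be the class of all shrinking sequences in $X$, or of those that shrink to compacta of dimension
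$\le d$. Let $L$ be $\lim h_n$ or $\lim^1h_n$. We claim that if $L(\BB^1)\oplus L(\BB^2)\to L(\BB)$ is onto for every
splitting of every $\BB\in\mathfrak B$, then $L=0$ on $\mathfrak B$.

Cover $K$ by finitely many open balls of radius $\eps/4$. Split $\BB$, taking for $D^2$ the complement of the first
ball and for $D^1$ the concentric closed ball of radius $\eps/2$. Split $\BB^2$ in the same way using the second ball,
and so on. The last remainder shrinks to $\emptyset$, and $L$ vanishes on all such sequences. So each element of
$L(\BB)$ is a finite sum of elements coming from members of $\mathfrak B$ that lie in $\BB$, have diameter $\le\eps$, and
shrink to nonempty subsets of $K$.

Represent an element of $L(\BB)$ by $z^o\in\prod_i h_n(B_i,A_i)$ and iterate with $\eps=\frac12,\frac14,\dots$. We get
a finitely branching tree of nested sequences $(B^\sigma_i,A^\sigma_i)$, with diameters tending to zero and with every
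$A_i^\sigma$ meeting $K$. We also get elements $z^\sigma\in\prod_i h_n(B^\sigma_i,A^\sigma_i)$ such that
$y^\sigma=z^\sigma-\sum_\tau z^\tau$ is zero if $L=\lim h_n$, and has the form $tu^\sigma$ if $L=\lim^1h_n$.
By Lemma \ref{swindle}, $z^o_i=\sum_\sigma y^\sigma_i$ for each $i$. In the first case $z^o=0$. In the second, put
$u_i=\sum_\sigma u^\sigma_i$. Additivity and naturality of the sums give $z^o=tu$. This proves the claim.

\emph{Step 3: induction.}
For (i), induct on $d$. By the inductive hypothesis $t$ is bijective on every $S_n$. So ($\alpha$) and Step 2 give
$\lim h_n=0$ on $\mathfrak B$ for all $n$. Then $t$ is injective on every $P_n$, and ($\beta$) and Step 2 give $\lim^1h_n=0$.

For (ii), induct on $n$, assuming that $h_{n-1}(\BB)$ is negligible for all shrinking sequences. By ($\beta$) and Step 2,
$\lim^1h_n=0$ for all of them. Then ($\alpha$) applies, and $\lim h_n=0$.

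For (iii), collapsing $K$ to a point does not change the tower, so (i) applies.
\end{proof}

\subsection{Recovering the omitted axioms}

\begin{proposition}\label{excision}
Suppose that $h$ is taut.

(a) Map excision holds for compact pairs.

(b) Closed sets $X_1,X_2$ are excisive if $K=\Cl(X_1\but X_2)\cap\Cl(X_2\but X_1)$ is compact.

(c) Let $K\subset X$ be compact and let $U_1,U_2,\dots$ be a discrete family of open sets in $X\but K$. If each
neighborhood of $K$ contains all but finitely many $U_j$, then
$h_n(X,X\but\bigcup U_j)\simeq\prod h_n(X,X\but U_j)$.
\end{proposition}

\begin{proof}[Proof. (a)]
Let $f\colon(X,A)\to(Y,B)$ be the given map. Take a decreasing base of closed neighborhoods $B_i$ of $B$ and let
$A_i=f^{-1}(B_i)$. Excising a smaller open neighborhood of $B$ and its preimage shows that
$h_*(X,A_i)\simeq h_*(Y,B_i)$. The sequences $(A_i,A)$ and $(B_i,B)$ shrink to $A$ and $B$. Apply Lemma \ref{transfer}.
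\end{proof}

\begin{proof}[(b)]
Take a decreasing base of closed neighborhoods $N_i$ of $K$ in $X_1\cup X_2$. The interiors of $X_1$ and
$B_i=X_2\cup N_i$ cover $X_1\cup X_2$. The sequences $(X_1\cap B_i,X_{12})$ and $(B_i,X_2)$ shrink to $K$.
Apply Lemma \ref{transfer}.
\end{proof}

\begin{proof}[(c)]
Let $U'$, $U''$ be the unions of two disjoint subfamilies. By (b) and \eqref{mv2},
$h_n(X,X\but(U'\cup U''))\simeq h_n(X,X\but U')\oplus h_n(X,X\but U'')$. With $A=X\but\bigcup_j U_j$ and
$A_i=X\but\bigcup_{j\le i}U_j$ we obtain exact sequences
\[0\to h_n(A_i,A)\to h_n(X,A)\to\bigoplus_{j\le i}h_n(X,X\but U_j)\to0.\]
The sequence $(A_i,A)$ shrinks to $K$, so the assertion follows on passing to the limit.
\end{proof}

\begin{proposition}\label{homotopy}
If $h$ satisfies map excision for compact pairs, it satisfies the homotopy axiom for compact pairs.
\end{proposition}

\begin{proof}
Let $X\ne\emptyset$ be compact and $z\in h_n(X)$. Let $J=[a_J,b_J]$ run over the tree of dyadic intervals in $I$, and
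choose numbers $\eps_J$ as in \S\ref{sums}. Put
\[Z=X\x I\x0,\qquad M=Z\cup\bigcup X\x J\x\eps_J,\qquad M'=Z\cup\bigcup X\x a_J\x\eps_J.\]
Since the lengths of the $J$ tend to zero, collapsing each $J$ to $a_J$ is a continuous retraction $r\colon M\to M'$.
Map excision for the collapse of $Z$, followed by (A2), gives
\[\ker r_*\simeq h_n(M,M')\simeq\prod h_n(X\x J,X\x a_J).\]
So the coordinates identify $\ker r_*$ with $\prod F_J$, where $F_J$ is the kernel of $h_n(X\x J)\to h_n(X)$.
The same holds for the space $M_+$ obtained by removing the piece with $J=I$, with its retraction $r_+$.

Let $z_J\in F_J$ be the copy of $z$ at $b_J$ minus its copy at $a_J$. Then $z_J=z_{J'}+z_{J''}$, where $J',J''$ are the
halves of $J$. Let $w\in\ker r_{+*}$ have coordinates $z_J$, $J\ne I$, and define $e,j,p$ as in Lemma \ref{swindle}.
Both $rj$ and $rp$ factor through $r_+$. Hence $e_*z_I+j_*w-p_*w$ lies in $\ker r_*$. Its coordinates vanish, so it is
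zero. Projecting to $X\x I$ gives $z_I=0$.
\end{proof}

\section{Uniqueness theorem}\label{uniqueness}

For homology, \S\ref{tautness} reduces the case of compacta to Milnor's theorem, and the remaining task is to
show that $h$ has compact supports. For complete spaces we do this directly. For finite-dimensional spaces we
regard the failure of compact supports as a cohomology theory on $\beta X\but X$ that vanishes at every point.
The comparison lemma needed for this also handles cohomology.

\subsection{Compacta}

\begin{proposition}\label{compacta}
Let $h$ be a taut controlled additive homology pretheory on $\C$ that satisfies the dimension axiom. Then the identity
of $G=h_0(pt)$ extends to a natural equivalence $H\simeq h$ on the compact pairs in $\C$.
\end{proposition}

\begin{proof}
By Propositions \ref{excision}(a) and \ref{homotopy}, $h$ satisfies all of Milnor's axioms on these pairs. If $\C$
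contains all compacta, we are done by \cite{Mi1}. We recall Milnor's argument in a form that stays among
finite-dimensional compacta.

Embed $X$ in a finite-dimensional cube $D$. For closed $A\subset X$ let $P_k(A)$ be the union of the closed dyadic cubes
of side $2^{-k}$ that meet $A$, and put
\[L_A=D\x1\ \cup\ \bigcup_kP_k(A)\x[2^{-k},1],\qquad N_A=A\x0\ \cup\ L_A.\]
The compacta $N_A$ and $N_X$ deformation retract upwards onto $D\x1$. Hence
\[h_n(X,A)\simeq h_n(X\x0\cup N_A,N_A)\simeq h_{n+1}(N_X,X\x0\cup N_A)\simeq h_{n+1}(L_X^+,L_A^+),\]
where $+$ denotes one-point compactification. The skeleta of the locally finite polyhedral pair $(L_X,L_A)$ give
a finite filtration whose quotients are clusters of spheres. So the last group is the homology of the complex of
infinite cellular chains of $(L_X,L_A)$ with coefficients in $G$.

Given $f\colon(X,A)\to(X',A')$, extend it to a map $\tilde f$ of cubes. Then $(x,s)\mapsto(\tilde f(x),\phi(s))$ takes
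$(N_X,N_A)$ to $(N_{X'},N_{A'})$, provided that $\phi\colon I\to I$ has $\phi^{-1}(0)=0$ and $\phi(1)=1$ and tends to $0$
slowly enough. This map is proper on $L_X$, and is properly homotopic there to a cellular map of pairs. So induced
maps, like connecting homomorphisms, are computed from cellular chains by a rule that is the same for $h$ and $H$.
\end{proof}

\subsection{From local to global}

We first fix some notation. Let $\mathcal U$ be an open cover of a paracompact Hausdorff space. By Stone's theorem
there are discrete families $\F_1,\F_2,\dots$ of closed sets, each set lying in a member of $\mathcal U$, such that the
interiors of the unions $F_j=\bigcup\F_j$ cover the space. Take a locally finite partition of unity $(\phi_j)$ such
that $O_j=\{\phi_j>0\}$ has closure in $\Int F_j$, and let $f=\sum j\phi_j$. Then
\[f^{-1}[0,m]\subset O_1\cup\dots\cup O_m.\]
The sets $f^{-1}[k-\frac23,k+\frac23]$ with $k$ even, resp.\ odd, form two more discrete families $\E_0$, $\E_1$.
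The interiors of their two unions cover the space.

Following Spanier \cite{Sp1}, a \emph{theory on} a paracompact Hausdorff space $Y$ will mean a graded contravariant
functor $\Gamma$ on the closed subsets of $Y$ such that:
\begin{itemize}
\item any two closed sets have a natural cohomological Mayer--Vietoris sequence;
\item $\Gamma$ takes unions of discrete families to products (so $\Gamma(\emptyset)=0$);
\item $\Gamma(\{y\})=\colim_N\Gamma(Z\cap N)$ for $y\in Z$, where $N$ runs over the closed neighborhoods of $y$.
\end{itemize}
The next lemma is the comparison theorem of Lawson and Spanier \cite{La,Sp1}, in the form we need.

\begin{lemma}\label{comparison}
Let $\theta\colon\Gamma\to\Gamma'$ be a morphism of theories on $Y$ that is bijective on points. If $\Ind Y<\infty$, or if both
theories are bounded below, then $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
We use Michael's principle \cite{Mic}. Let $\PP$ be a family of closed subsets of a closed set $Z$, stable under closed
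subsets and discrete unions, and containing a neighborhood in $Z$ of each point. Suppose that $\PP$ contains every
closed set $T$ covered by the interiors in $Z$ of two members. Then $Z\in\PP$. Indeed, apply the notation above to the
cover of $Z$ by the interiors of members. Each $F_j$ is in $\PP$. By normality and induction on $m$, so is each closed
subset of $\bigcup_{j\le m}\Int F_j$. Hence so are $\bigcup\E_0$, $\bigcup\E_1$ and $Z$.

A set $T$ as above is a union $T_1\cup T_2$ of two members of $\PP$. If $0\le\Ind Z<\infty$, we can arrange that
$\Ind T_{12}<\Ind Z$, where $T_{12}=T_1\cap T_2$.

For $z'\in\Gamma'^n(Z)$ take $\PP=\{T\mid z'|_T\in\operatorname{im}\theta\}$. By the Mayer--Vietoris sequences,
$T_1\cup T_2\in\PP$ provided that
\begin{itemize}
\item[(S)] $\theta$ is injective on $\Gamma^n(T_{12})$ and surjective onto $\Gamma'^{n-1}(T_{12})$.
\end{itemize}
For $z\in\Gamma^n(Z)$ with $\theta z=0$ take $\PP=\{T\mid z|_T=0\}$. Then $T_1\cup T_2\in\PP$ provided that
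\begin{itemize}
\item[(I)] $\theta$ is surjective onto $\Gamma'^{n-1}(T_1)$ and $\Gamma'^{n-1}(T_2)$ and injective on $\Gamma^{n-1}(T_{12})$.
\end{itemize}
The other conditions on these two families follow from the axioms and the hypothesis on points.
If $\Ind Y<\infty$, induct on $\Ind Z$, proving first surjectivity in all degrees by (S) and then injectivity by (I).
If the theories are bounded below, induct on $n$, proving first injectivity and then surjectivity.
\end{proof}

\subsection{Compact supports}

In this subsection $h$ is a controlled additive homology pretheory.

\begin{lemma}\label{finite}
Let $\mathcal U$ be an open cover of $X$. Each $z\in h_n(X,A)$ comes from $h_n(A\cup B,A)$ for some closed set $B$ that is
covered by finitely many members of $\mathcal U$.
\end{lemma}

\begin{proof}
Suppose that $z$ comes from $z'\in h_n(X',A)$, with $X'$ closed. Let $F$ be the union of a discrete family of closed sets,
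and let $O$ be open with $\Cl O\subset\Int F$. Put $X''=A\cup(X'\but O)$. By excision
$h_n(X',X'')\simeq h_n(X'\cap F,X''\cap F)$, and by (A1) this is a direct sum over the family. So there is a finite
union $F'$ of members such that $z'$ vanishes in $h_n(X',X''\cup(X'\cap F'))$. We may therefore replace $X'$ by
$X''\cup(X'\cap F')$.

Start with $X'=X$ and apply this to $\E_0$ and $\E_1$, with two sets $O$ that cover $X$. The result is
$X'\subset A\cup f^{-1}[0,m]$ for some $m$. Now apply it to $\F_1,\dots,\F_m$ with $O_1,\dots,O_m$.
\end{proof}

Below, a bar denotes closure in the Stone--\v Cech compactification $\beta X$. Part (a) of the next lemma is due to
Henriksen and Isbell \cite{HI}.

\begin{lemma}\label{remainder}
Let $X$ be metrizable and $Y=\beta X\but X$.

(a) $Y$ is Lindel\"of, hence paracompact.

(b) For a discrete family of closed sets $Z_j$ in $Y$ there are a compact $K\subset X$ and a discrete family of open sets
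$O_j\supset Z_j$ in $\beta X\but K$.

(c) $\Ind Y\le\dim X$.
\end{lemma}

\begin{proof}
A compact $K\subset X$ has a countable base of neighborhoods in $X$, and their closures form one in $\beta X$. So
$\beta X\but K$ is $\sigma$-compact. Every open set containing $Y$ has this form, which gives (a).

For (b), the union of all open sets of $\beta X$ that meet at most one $Z_j$ is a set $\beta X\but K$. The family is
discrete in this space, which is paracompact and hence collectionwise normal.

For (c) we prove the following by induction on $r$. If $T\subset X$ is closed and $\dim(T\but K_0)\le r$ for some compact
$K_0\subset X$, then $Z=\overline T\cap Y$ has $\Ind Z\le r$. For $r=-1$ the set $Z$ is empty. Given disjoint closed sets
$Z_1,Z_2\subset Z$, choose $K\supset K_0$ and $O_1,O_2$ as in (b). Since $\Ind=\dim$ for metrizable spaces, the traces of
$O_1$ and $O_2$ on $T\but K$ are separated by a partition of dimension $<r$. Hence $T=T_1\cup T_2$, where $T_k$ is closed,
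$T_k\cap O_k=\emptyset$ and $\dim((T_1\cap T_2)\but K)<r$. Then $\overline T_k$ misses $Z_k$. So
$Y\cap\overline T_1\cap\overline T_2=Y\cap\overline{T_1\cap T_2}$ is a partition between $Z_1$ and $Z_2$ in $Z$, and it has
$\Ind<r$ by induction.
\end{proof}

\begin{theorem}\label{supports}
Let $h$ be taut, and let $X\in\C$ be completely metrizable or finite-dimensional. Then
$\colim_K h_n(K,K\cap A)\to h_n(X,A)$ is an isomorphism, where $K$ runs over the compact subsets of $X$.
\end{theorem}

\begin{proof}
By the five-lemma we may assume $A=\emptyset$. By exactness we have to show that $\colim_Kh_*(X,K)=0$.

\emph{The complete case.} Fix a complete metric and let $z\in h_n(X,K_0)$, with $K_0$ compact. Repeated use of Lemma
\ref{finite} gives closed sets $X=B_0\supset B_1\supset\dots\supset K_0$ and a thread $z_i\in h_n(B_i,K_0)$ with $z_0=z$,
where $B_i$ for $i\ge1$ is a finite union of sets of diameter $\le2^{-i}$. By completeness every sequence $x_i\in B_i$ has
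a cluster point. So $K=\bigcap B_i$ is compact and $(B_i,K)$ shrinks to $K$. As $\lim h_n(B_i,K)=0$, the class $z$ vanishes
in $h_n(X,K)$.

\emph{The finite-dimensional case.} Let $Y=\beta X\but X$. Say that a closed set $A\subset X$ \emph{avoids} a closed set
$Z\subset Y$ if $\overline A\cap Z=\emptyset$. Equivalently, $A=X\but U$ for an open neighborhood $U$ of $Z$ in $\beta X$. Define
\[\Gamma^n(Z)=\colim_{A\text{ avoids }Z}h_{-n}(X,A).\]
(Relative homology is treated as a theory on a space in a similar way in \cite{Sp2}.) The sets that avoid $Y$ are the compact
ones, so we must show that $\Gamma(Y)=0$. For $y\in Y$, apply Lemma \ref{finite} to a cover of $X$ by open sets whose closures
avoid $y$. This gives $\Gamma(\{y\})=0$. By Lemmas \ref{comparison} and \ref{remainder}, it remains to check that $\Gamma$ is
a theory on $Y$. The condition at points follows from the regularity of $\beta X$.

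A discrete family of nonempty closed sets $Z_j\subset Y$ is countable. Choose $K$ and $O_j$ by Lemma \ref{remainder}(b).
The sets $\bigcup U_j$, with $U_j$ open and $Z_j\subset U_j\subset O_j$, are cofinal among the neighborhoods of $\bigcup Z_j$.
The complement in $\beta X$ of an open neighborhood of $K$ is compact, so it meets only finitely many $O_j$. Hence
Proposition \ref{excision}(c) applies to the sets $X\cap U_j$. The $U_j$ vary independently, so in the colimit we get
$\Gamma(\bigcup Z_j)\simeq\prod\Gamma(Z_j)$.

Finally let $Z_1,Z_2\subset Y$ be closed. Suppose that $A_k^0$ avoids $Z_k$ and that $A\supset A_1^0\cup A_2^0$ avoids $Z_1\cap Z_2$.
Apply Lemma \ref{remainder}(b) to the disjoint sets $\overline A\cap Z_k$, and shrink the resulting $O_k$ so that it misses $A_k^0$.
Put $A_k=A\but O_k$. Then $A_k$ contains $A_k^0$ and avoids $Z_k$, and $A_1\cup A_2=A$. Moreover $A_1,A_2$ are excisive by
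Proposition \ref{excision}(b). Thus the excisive couples $(A_1,A_2)$ with $A_k$ avoiding $Z_k$ form a directed set. Along it,
$A_1\cap A_2$, $A_k$ and $A_1\cup A_2$ are cofinal among the sets avoiding $Z_1\cup Z_2$, $Z_k$ and $Z_1\cap Z_2$ respectively.
The colimit of the sequences \eqref{mv2} is the required Mayer--Vietoris sequence.
\end{proof}

\subsection{Proof for homology}

In (a), restrict $h$ to the finite-dimensional members of $\C$. There it is taut by Theorem \ref{taut}(i). In (b), each of
(2) and (3) makes $h$ taut by Theorem \ref{taut}(ii),(iii). In all these cases Proposition \ref{compacta} and Theorem
\ref{supports} give natural isomorphisms
\[H_n(X,A)=\colim_KH_n(K,K\cap A)\simeq\colim_Kh_n(K,K\cap A)\simeq h_n(X,A)\]
that commute with the connecting homomorphisms. Conversely, (1) implies (2) and (3), because $H$ vanishes in negative
degrees and satisfies map excision (see \cite[\S2.3]{Me1}).\qed

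\subsection{Proof for cohomology}

Again (1) implies (2) and (3). For the other assertions, we first show that
\begin{equation}\label{local}
\colim_Bh^n(B,x)=0,
\end{equation}
where $B$ runs over the closed neighborhoods of a point $x\in X$. Let $z\in h^n(B,x)$, and let $B_i\subset B$ be closed balls
about $x$ with radii tending to zero. Pull $z$ back to the pair $(x\x0\cup\bigcup B_i\x\frac1i,\ x\x0)$. By (A2), $z$ vanishes in
$h^n(B_i)$ for large $i$. Since $x$ is a retract of $B_i$, it vanishes in $h^n(B_i,x)$.

Suppose that $\C$ is the class of compacta and (3) holds. Let $z\in h^n(X\x I)$, let $p\colon X\x I\to X$ be the projection and
$i_s$ the inclusion at level $s$. By map excision, $z-p^*i_s^*z$ comes from $h^n(X\x I/X\x s,\,pt)$. By \eqref{local} it vanishes
near $X\x s$. So $i_s^*z$ is locally constant in $s$. Hence the homotopy axiom holds, and \cite{Mi1} gives (1).

Now suppose that the spaces in $\C$ are finite-dimensional or that $h$ is bounded below. For closed $Z\subset X$ put
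$\bar h(Z)=\colim h^*(B)$, over the closed neighborhoods $B$ of $Z$. This is a theory on $X$. Additivity follows from (A1) and
collectionwise normality, and the condition at points is clear. For the Mayer--Vietoris sequence, take closed neighborhoods
$B_k$ of $Z_k$. By normality, $B_1\cap B_2$ can be put inside any given neighborhood of $Z_1\cap Z_2$. Intersecting both with a closed
neighborhood of $Z_1\cup Z_2$ that lies in $\Int B_1\cup\Int B_2$ makes them excisive, and we pass to the colimit.
By \eqref{local}, $\bar h(\{x\})=h^*(pt)$.

Consider this theory on $X\x I$. Call a class on a segment $x\x J$ \emph{constant} if it comes from $h^*(pt)$. By the
Mayer--Vietoris sequence, a class that is constant on both halves of $J$ is constant. So a nonconstant class would stay nonconstant
on a nested sequence of segments converging to a point, contrary to the condition at points. Thus $\bar h(x\x I)=h^*(pt)$.
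This says that the projection induces a morphism from $\bar h$ to the theory $Z\mapsto\colim_Bh^*(B\x I)$ on $X$ which is
bijective on points. By Lemma \ref{comparison}, $h^*(X)\simeq h^*(X\x I)$. So the homotopy axiom holds.

By \cite{Mi2}, $H\simeq h$ on the polyhedral pairs in $\C$, taken with the metric topology. (The proof uses only skeleta, disjoint
unions of cells and the telescope of skeleta, and so stays in $\C$. For compacta it is the Eilenberg--Steenrod theorem.)
For $X\in\C$, the locally finite open covers whose nerves lie in $\C$ are cofinal. Indeed, the nerve can be made locally
finite-dimensional \cite{Do}, hence completely metrizable, and also countable, finite or finite-dimensional when $X$ is separable,
compact or finite-dimensional. The canonical maps to the nerves therefore define a natural transformation
\[H^*(X,A)=\colim H^*(N,N_A)\simeq\colim h^*(N,N_A)\to h^*(X,A).\]
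It induces a morphism $\bar H\to\bar h$ of theories on $X$, bijective on points. By Lemma \ref{comparison}, $H^*(X)\simeq h^*(X)$.
The five-lemma gives the case of pairs.\qed

\section{Addendum: Counterexamples}\label{addendum}

We prove the three parts of the Non-uniqueness Theorem in turn. Let $Q$ be the Hilbert cube.

\subsection{A theory that is not bounded below}

We use sheaves of $\Q$-vector spaces and the hypercohomology $\mathbb H$ of unbounded complexes, defined by K-injective
resolutions \cite{Spa}. Let $E=\bigoplus_{m\ge0}\Q[m]$, with zero differential. For a compact pair put
\[h^n(X,A)=\mathbb H^n(X;E_{X\but A}),\]
where the subscript denotes the constant complex on an open set, extended by zero. This is a pretheory. For the projection
$p\colon X\x I\to X$ we have $Rp_*\Q=\Q$, and $p_*$ has finite cohomological dimension. So each cohomology sheaf of $Rp_*E$ depends
only on a bounded truncation of $E$ \cite[Tag 07K7]{St}. Hence $Rp_*E=E$, and the homotopy axiom holds.

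For compact $M$, controlled additivity says that $h^*(M,X)\simeq\bigoplus h^*(C_i)$. Let $\mathcal I_i$ be a K-injective resolution
of $E$ on the clopen set $C_i$, with injective terms, extended by zero. Then $\bigoplus\mathcal I_i$ resolves $E_{M\but X}$. By
compactness its global sections are the direct sum of those of the $\mathcal I_i$, and its terms are acyclic. So it suffices to show
that global sections compute the hypercohomology of $\prod\mathcal I_i$ and of $\prod\mathcal I_i/\bigoplus\mathcal I_i$.
The first complex is K-injective. The second is a complex of modules over the sheaf of rings
$\mathcal R=\prod\Q_{C_i}/\bigoplus\Q_{C_i}$.

This sheaf has partitions of unity. Given a finite closed cover of $M$, assign each $C_i$ to a member that meets it. Since
$\diam C_i\to0$, the resulting idempotents of $\mathcal R$ are supported in the respective members. So the functor of global sections
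is exact on $\mathcal R$-modules. A K-injective resolution over $\mathcal R$ is K-injective over the field $\Q$, so the claim follows.

The inclusions and projections $\Q[m]\rightleftarrows E$ embed $\bigoplus_{m\ge0}H^{*+m}(-;\Q)$ in $h^*$ as a subtheory. This subtheory
is also controlled additive on compacta. So the quotient $\Phi^*$ satisfies controlled additivity and all the Eilenberg--Steenrod
axioms, with $\Phi^*(pt)=0$.

To see that $\Phi\ne0$ we adapt Lurie's example of the failure of hyperdescent on $Q$ \cite[6.5.4.8]{Lu}. Let $U_n\subset Q$, $n\ge0$,
be the set of points whose first $n$ coordinates lie in $(0,1)$. Let $X=Q\x\N^+$, where $\N^+=\{0,1,\dots,\infty\}$, and define $A$ by
$X\but A=\bigcup U_n\x n$. The direct image along $X\to Q$ is exact and takes $\Q_{X\but A}$ to $\bigoplus\Q_{U_n}$. If $\Phi^*(X,A)=0$, it
follows that $\mathbb H^*(Q;-)$ commutes with the direct sum $\bigoplus_{n,m}\Q_{U_n}[m]$. Then it commutes with the subsum
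$F=\bigoplus_n\Q_{U_n}[n]$, so
\[\mathbb H^0(Q;F)=\bigoplus_nH^n(I^n,\partial I^n;\Q)=\bigoplus_n\Q.\]
Multiplication by the generator of $H^1(I,\partial I)$ in the $(n+1)$st coordinate is a morphism
$\Q_{U_n}[n]\to\Q_{U_{n+1}}[n+1]$ in the derived category. Together these morphisms give $s\colon F\to F$, which is zero on cohomology sheaves.
Hence $1-s$ is invertible. But $s$ acts on $\bigoplus_n\Q$ as the shift, and $1-s$ is not surjective there. So $\Phi^*(X,A)\ne0$.

For a metrizable pair put $\Phi_n(X,A)=\colim_K\Hom(\Phi^n(K,K\cap A),\Q)$, over compact $K\subset X$. This is an Eilenberg--Steenrod theory
with zero coefficients, nonzero on the same compact pair. In the setting of \S\ref{ca} we have
$\Phi_n(M,X)=\colim_K\prod_\lambda\Phi_n(K\cap C_\lambda)$. Controlled additivity now follows from a consequence of scatteredness:
\begin{itemize}
\item[($*$)] A compact subset of $M$ meets the $C_\lambda$ only for $\lambda$ in a member of $\kappa$. Conversely, let $S\in\kappa$ and let
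$K_\lambda\subset C_\lambda$, $\lambda\in S$, be nonempty compacta. Then $\Cl\bigcup K_\lambda$ is compact, and each of its neighborhoods contains
$C_\lambda$ for all but finitely many $\lambda\in S$.
\end{itemize}
This proves (a).

\subsection{A theory without compact supports}

Let $B\subset Q$ be a Bernstein set, so that every compact subset of $B$ or of $Q\but B$ is countable. Put $Q_m=Q\x\R^m$ and $B_m=B\x\R^m$.

Let $V\subset Q_m$ be open and let $T\subset V\but B_m$ be closed in $V$. Then $T$ is $\sigma$-compact, so its projection to $Q$ is countable.
Points of $Q$ are Z-sets, so by Baire's theorem $T$ is a Z-set in $V$. Hence $V\but T\to V$ is a weak homotopy equivalence (see \cite{To}).
In particular $B_m$ is dense, and $V\cap B_m$ is connected whenever $V$ is.

For a metrizable $X$, let $E_m(X)$ be the \'etale space of the sheaf on $Q_m$ whose sections over $V$ are the continuous maps
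$V\cap B_m\to X$. Map $E_m(X)\to E_{m+1}(X)$ by sending the germ of $g$ at $y$ to the germ of $(b,s)\mapsto g(b)$ at $(y,0)$. Let $S(X)$ be
the colimit of the singular chain complexes of the $E_m(X)$. This functor has the following properties.

\emph{(S1) For arbitrary subsets $A,A'\subset X$ we have $S(A)\subset S(X)$ and $S(A)\cap S(A')=S(A\cap A')$; also $S(\emptyset)=0$.}
Indeed, the $E_m(A)$ are open subspaces of $E_m(X)$ with the corresponding properties.

\emph{(S2) If the interiors of $A$ and $A'$ cover $X$, then $S(A)+S(A')\to S(X)$ is a quasi-isomorphism.}
The open set $E'=E_m(A)\cup E_m(A')$ contains all germs at points of $B_m$. So $W\cap E'\to W$ is a weak equivalence for every open
$W\subset E_m(X)$ that projects injectively to $Q_m$. Such sets cover $E_m(X)$ and are closed under finite intersections. By
Mayer--Vietoris induction and passage to the colimit, $E'\to E_m(X)$ is a homology isomorphism. Now use the theorem on small simplices.

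\emph{(S3) Homotopic maps induce the same map on the homology of $S$.}
Let $f_s\colon X\to X'$, $s\in\R$, be a homotopy that is stationary near $0$ and near $1$. Send the germ of $g$ at $y$, at time $u\in I$, to the
germ of $(b,s)\mapsto f_s(g(b))$ at $(y,u)$. This is a homotopy of maps $E_m(X)\to E_{m+1}(X')$. It starts at the map induced by $f_0$ and
ends at a translate of the map induced by $f_1$. The same construction for the constant homotopy undoes the translation.

\emph{(S4) If $X$ is partitioned into sets $X_\lambda$ that are unions of components, then $S(X)=\bigoplus S(X_\lambda)$.}
Indeed, every germ is represented on a connected set $V\cap B_m$, so the open sets $E_m(X_\lambda)$ partition $E_m(X)$.

Let $\Psi_*(X,A)$ be the homology of the complex
\[D(X,A)=\colim_K\ \lim_{U\supset K}\ S(X)/\big(S(A)+S(U)\big),\]
where $K\subset X$ is compact and $U$ is open. Clearly $\Psi$ vanishes in negative degrees and on compact pairs. Each inverse limit here
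can be taken over a tower of surjections, so it preserves short exact sequences and quasi-isomorphisms. The traces of the $U$ on a closed
set $A$ are all the open neighborhoods of $K\cap A$ in $A$. Hence (S1) gives exactness, and (S2), applied to $X$ and to $U$, gives excision.
The homotopy axiom follows from (S3), since the sets $K\x I$ and $U\x I$ are cofinal for $X\x I$.

In the setting of \S\ref{ca}, (S4) gives
\[S(M)/\big(S(X)+S(U)\big)=\bigoplus_\lambda S(C_\lambda)/S(U\cap C_\lambda).\]
So for fixed $K$, an element of the inverse limit is a family $c_\lambda\in\lim_US(C_\lambda)/S(U\cap C_\lambda)$ in which, for each $U$, almost all
members vanish modulo $U$. If $C_\lambda$ misses $K$, then $c_\lambda\in S(C_\lambda)$, and a nonzero $c_\lambda$ can vanish modulo $U$ only if $U$ meets
$C_\lambda$. Thus every neighborhood of $K$ meets almost all the $C_\lambda$ with $c_\lambda\ne0$, so these $\lambda$ form a member of $\kappa$.
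By ($*$), every family in $\prod_{\lambda\in S}D(C_\lambda)$ with $S\in\kappa$ arises in this way. Also by ($*$), if each $c_\lambda$ vanishes in
$D(C_\lambda)$, they all vanish after a single enlargement of $K$. Therefore
\[D(M,X)\simeq\bigcup_{S\in\kappa}\prod_{\lambda\in S}D(C_\lambda).\]
Passing to homology gives controlled additivity.

It remains to show that $\Psi_1(B)\ne0$. The identity of $B$ defines a section $\iota\colon Q\to E_0(B)$. Join distinct points $a,b\in B$ by
a path $\gamma$ in $Q$. The boundary $\iota(b)-\iota(a)$ of $\iota\gamma$ lies in $S(U)$ for each open $U\ni a,b$, so $\iota\gamma$ is a cycle of $D(B)$.
If it were a boundary, there would be a compact $K\subset B$, containing $a$ and $b$, such that $\iota(b)-\iota(a)$ bounds in $S(U)$ for all
$U\supset K$. Since $K$ is countable, we can take for $U$ a disjoint union of open sets $U_a\ni a$ and $U_b\ni b$. By (S4) the single point
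$\iota(a)$ then bounds in $S(U_a)$, which the augmentation forbids. This proves (b).

\subsection{Milnor's additivity axioms are not enough}

For a metrizable space $P$ let $\mu(P)=\colim_T\Hom(C(T,\Z),\Z)$, where $T$ runs over the \emph{countable} compact subsets of $P$. This is the
group of finitely additive integer measures with countable compact support. Let $h_*(X,A)$ be the homology of the complex
$\mu(X^{\Delta^*})/\mu(A^{\Delta^*})$, where the spaces of singular simplices carry the uniform topology.

The usual proofs of the Eilenberg--Steenrod axioms apply, since the prism and subdivision operators are finite sums of continuous maps between
spaces of simplices. For excision, note that a compact set of simplices becomes small after finitely many subdivisions. If it is countable,
it can then be split into clopen parts, each lying in one member of the given open cover.

Axiom (A1) is clear. If $M$ is a null-sequence of spaces $C_i$ converging to a point, then $M^{\Delta^n}$ is the null-sequence of the
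$C_i^{\Delta^n}$. A null-sequence of countable compacta is a countable compactum, so
$\mu(M^{\Delta^n})/\mu(pt)\simeq\prod\mu(C_i^{\Delta^n})$. Thus (A2) holds when $X$ is a point. When $K$ is a point, the proofs of Theorem
\ref{taut}(i) and Proposition \ref{excision}(b),(c) use only this case of (A2). Applied to the base point of a cluster, they give the
cluster axiom.

For the Cantor set $C$ we have $h_0(C)=\mu(C)$, so every class comes from a countable compact subset. This fails for
$H_0(C;\Z)=\Hom(C(C,\Z),\Z)$, which contains measures of full support. This proves (c).

\begin{question}
We have not decided the following case. Is Steenrod--Sitnikov homology characterized on all metrizable spaces by the four axioms of the
Uniqueness Theorem together with \emph{both} map excision and vanishing in negative degrees?
\end{question}

\end{document}
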